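\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pgl}{PGL(2,\mathbb{C})}
\newcommand{\lp}{\Lambda_{\varphi}}
\newcommand{\h}{\Hom(L\bC^{\ast},\bC^{\ast})}
\newcommand{\hi}{\Pic(L\bP_1)^{L\pgl}}

\begin{document}

\title[Invariant line bundles on the loop space]
{A short proof of Zhang's theorems on line bundles over the loop
space of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Picard group, Loop space, Loop group}
\subjclass{58B12, 32Q99, 58D15}

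\begin{abstract}
N.~Zhang showed that the $L\pgl$ invariant holomorphic line bundles
on the loop space $L\bP_1$ are classified by the holomorphic
characters of $L\bC^{\ast}$. Zhang also determined which of them have
non-zero sections, and proved that these sections form a finite
dimensional space. We give short, self-contained proofs of these
results for all $C^k$ and $W^{k,p}$ loop spaces. The classification
comes from canonical lifts of translations. The results on sections
come from a single polynomial in one variable.
\end{abstract}
\maketitle

\section{Introduction}

Fix a regularity class, either $C^k$ $(1\le k\le\infty)$ or
$W^{k,p}$ $(1\le k<\infty$, $1\le p<\infty)$. The maps of this class
from $S^1=\bR/\bZ$ to a finite dimensional complex manifold $M$ form
a complex Banach or Fr\'echet manifold $LM$. Our subject is the
holomorphic line bundles on $L\bP_1$ whose isomorphism class is
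preserved by the pointwise action of the loop group $L\pgl$.

Interest in these bundles goes back to Millson and Zombro \cite{mz},
who asked whether $L\bP_1$ has a $\pgl$ equivariant projective
embedding. Zhang \cite{z1} classified the bundles and studied their
sections, and later \cite{z2} used the results to answer the question
in the negative. We give simpler proofs of the two main theorems of
\cite{z1}, which we now state.

Write $\hi$ for the group of isomorphism classes of invariant
holomorphic line bundles, and $\h$ for the group of holomorphic
homomorphisms $L\bC^{\ast}\to\bC^{\ast}$.

\begin{thm}[Zhang]\label{main1}
The groups $\h$ and $\hi$ are isomorphic.
\end{thm}

For $t\in S^1$ let $E_t$ denote evaluation of loops at $t$, and set
$\Lambda_t=E_t^{\ast}H$, where $H\to\bP_1$ is the hyperplane bundle.

\begin{thm}[Zhang]\label{main2}
The following holds for every $\Lambda\in\hi$.
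\begin{enumerate}
\item[\textup{(1)}] Suppose
$\Lambda\cong\Lambda_{t_1}^{n_1}\otimes\cdots\otimes\Lambda_{t_r}^{n_r}$
with distinct $t_i\in S^1$ and integers $n_i\ge0$. Then
$H^0(L\bP_1,\Lambda)$ has finite dimension, at least
$\prod_i(n_i+1)$.
\item[\textup{(2)}] If $\Lambda$ is not of this form, its only
holomorphic section is zero.
\end{enumerate}
\end{thm}

Theorem \ref{main1} is proved in Section 2. The bundle attached to a
character is the one in \cite{z1}, which follows an idea of
\cite{mz}. The recovery of the character as a quotient of two frames
is also taken from \cite{z1}. There the frames are built along
rational curves in each invertible direction, and are then shown to
be independent of the direction. This uses the rational cohomology of
$L\bP_1$ and results of Lempert on the $\bar\partial$ equation in
infinite dimensions. We define the frame directly, as the orbit of
one vector under canonical lifts of the translations. Its invariance
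is then a one-line computation, and its holomorphy requires only a
Cauchy integral in the plane. A stronger classification, which
assumes only $\pgl$ invariance, is obtained in \cite{z2} from the
computation of $H^{0,1}(L\bP_1)$ in \cite{lz}. We neither use nor
reprove it.

Section 3 contains the proof of Theorem \ref{main2}(2). A non-zero
section forces the character $\varphi$ to extend to a polynomial on
$L\bC$, as was already seen in \cite{z1}. The task is to factor this
polynomial into evaluations. In \cite{z1} this is done through the
geometry of the real hypersurface of loops passing through $0$ and an
infinite dimensional Nullstellensatz. Neeb and Sepp\"anen \cite{ns}
prove an analogue of Theorem \ref{main2}(2) for homogeneous bundles
over flag manifolds of commutative Banach algebras. They factor the
character by Gelfand theory on symmetric tensor powers. We only
factor the one variable polynomial
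$\chi(\lambda)=\varphi(\lambda-e^{2\pi it})$.

In Section 4 the same polynomial gives Theorem \ref{main2}(1), by the
substitution familiar from the Cayley--Hamilton theorem. This
replaces three steps of \cite{z1}: Lempert's theorem on holomorphic
functions on spaces of loops with prescribed jets, the Schwartz
kernel theorem, and an estimate of pole orders. Our use of symmetric
multilinear forms parallels the symmetric power description of Weyl
modules by Chari and Pressley \cite{cp} and Feigin and Loktev
\cite{fl}. A link between sections and Weyl modules is pointed out in
\cite{ns}. No result of the papers just mentioned is used below, and
all regularity classes are treated at once.

\section{Identification of the invariant bundles}

Let $A=L\bC$. This is a Fr\'echet algebra, and its group of units is
the open set $A^{\times}=L\bC^{\ast}$. A function on an open subset
of a Fr\'echet space is holomorphic if it is continuous, and
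holomorphic along complex lines; see \cite{he}. By a \emph{frame} of
a line bundle we mean a holomorphic section without zeros. We regard
$\bP_1$ as the set of constant loops in $L\bP_1$. For $a\in\bP_1$ we
put $U_a=\bP_1\setminus\{a\}$, so that $LU_{\infty}=A$.

Our loops are absolutely continuous, so their images have area zero.
Hence the open sets $LU_a$, $a\in\bC$, cover $L\bP_1$. For the same
reason $A^{\times}$ is dense in $A$, and $A$ is dense in $L\bP_1$: a
constant M\"obius transformation close to the identity moves a given
loop off $0$ and $\infty$. The holomorphic map
\begin{equation}\label{curves}
A\times\bP_1\to L\bP_1,\qquad (x,\lambda)\mapsto x+\lambda,
\end{equation}
joins each $x\in A$ to the constant loop $\infty$ by a rational
curve. Consequently \emph{all holomorphic functions on $L\bP_1$ are
constant}.

Let $Q=L(\bC^2\setminus\{0\})$, an open subset of $A^2$. The map
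$\pi:Q\to L\bP_1$, $\pi(u,v)=u/v$, is a principal
$A^{\times}$-bundle. Over $LU_a$, $a\in\bC$, it has the section
$x\mapsto(x/(x-a),1/(x-a))$. For $\varphi\in\h$ define $\lp$ as the
quotient of $Q\times\bC$ by the action $c(q,w)=(cq,\varphi(c)w)$ of
$A^{\times}$. Holomorphic sections of $\lp$ over an open set $U$ are
the holomorphic functions $F$ on $\pi^{-1}(U)$ such that
\begin{equation}\label{hom}
F(cq)=\varphi(c)F(q),\qquad c\in A^{\times}.
\end{equation}
In particular $\sigma_{\infty}(u,v)=\varphi(v)$ is a frame over $A$,
and $\sigma_a(u,v)=\varphi(u-av)$ is a frame over $LU_a$, $a\in\bC$.
These frames satisfy
\begin{equation}\label{trans}
(\sigma_a/\sigma_{\infty})(x)=\varphi(x-a),\qquad x\in LU_a\cap A.
\end{equation}
From the definition,
$\Lambda_{\varphi\psi}\cong\lp\otimes\Lambda_{\psi}$ and
$\Lambda_{E_t}\cong\Lambda_t$.

A \emph{lift} of $\gamma\in L\pgl$ to a line bundle $\Lambda$ is a
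holomorphic bundle automorphism of $\Lambda$ covering $\gamma$. Thus
$\Lambda$ is invariant exactly when every $\gamma$ has a lift. Two
lifts of $\gamma$ differ by a holomorphic function on $L\bP_1$, that
is, by a non-zero constant.

\begin{prop}\label{inj}
The map $\varphi\mapsto\lp$ is an injective homomorphism from $\h$ to
$\hi$.
\end{prop}

\begin{proof}
The action of $GL(2,A)$ on $Q$ commutes with $A^{\times}$, so it
induces an action on $\lp$. To see that $\lp$ is invariant, it
remains to note that every $\gamma\in L\pgl$ comes from $GL(2,A)$.
Indeed, write $\gamma(\infty)=\pi(q_1)$ and $\gamma(0)=\pi(q_2)$. The
matrix $g$ with columns $q_1,q_2$ is invertible, and $g^{-1}\gamma$
fixes $0$ and $\infty$. So $g^{-1}\gamma$ is multiplication by some
$c\in A^{\times}$, which comes from $\mathrm{diag}(c,1)$.

Suppose $\lp$ has a global frame $F$, and let $c\in A^{\times}$. The
quotient $F(cu,v)/F(u,v)$ descends to a holomorphic function on
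$L\bP_1$, so it is constant. It equals $\varphi(c)$ at $(1,0)$ and
$1$ at $(0,1)$. Hence $\varphi=1$.
\end{proof}

Surjectivity needs one standard analytic fact (compare
\cite[Proposition 2.3]{z2}), which we prove directly.

\begin{lemma}\label{family}
Let $\mathcal M$ be a holomorphic line bundle on $A\times\bP_1$, and
for each $x\in A$ let $\theta_x$ be a frame of $\mathcal M$ over
$\{x\}\times\bP_1$. If $\theta_x(\infty)$ is holomorphic in $x$, then
so is $\theta_x(0)$.
\end{lemma}

\begin{proof}
Fix $x_0\in A$. Choose a neighborhood $\Omega$ of $x_0$ and a finite
open cover $\{D_j\}$ of $\bP_1$, with $\infty$ in only one $D_j$,
such that $\mathcal M$ is trivial over each $\Omega\times D_j$.
Extend $\theta_{x_0}|_{D_j}$ to a holomorphic section $\eta_j$ over
$\Omega\times D_j$. With a smooth partition of unity $\{\rho_j\}$
subordinate to $\{D_j\}$, put
\[
\eta(x,\lambda)=\sum_j\rho_j(\lambda)\eta_j(x,\lambda).
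\]
Since $\eta(x_0,\cdot)=\theta_{x_0}$, we can shrink $\Omega$ so that
$\eta$ has no zeros. The function
\[
b=\frac{\partial\eta/\partial\bar\lambda}{\eta}
=\sum_j\frac{\partial\rho_j}{\partial\bar\lambda}\,\frac{\eta_j}{\eta}
\]
is continuous on $\Omega\times\bC$, holomorphic in $x$ and smooth in
$\lambda$. It vanishes for $\lambda$ outside a fixed disc. Therefore
the Cauchy integral with respect to area measure $m$,
\[
h(x,\lambda)=\frac1{\pi}\int_{\bC}\frac{b(x,w)}{\lambda-w}\,dm(w),
\]
is holomorphic in $x$, solves $\partial h/\partial\bar\lambda=b$, and
tends to $0$ as $\lambda\to\infty$. So $e^{-h}\eta$ is a frame over
each $\{x\}\times\bP_1$, and it is a constant multiple of $\theta_x$
there. Comparing the two at $\lambda=\infty$ gives
\[
\theta_x(0)=\frac{\theta_x(\infty)}{\eta(x,\infty)}\,
e^{-h(x,0)}\,\eta(x,0),
\]
which is holomorphic in $x\in\Omega$.
\end{proof}

Let $\Lambda$ be invariant, let $s$ be a frame over $U$, and let
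$\hat\gamma$ be a lift of $\gamma$. Then
$\gamma_{\ast}s=\hat\gamma\circ s\circ\gamma^{-1}$ is a frame over
$\gamma(U)$, which $\gamma$ and $s$ determine up to a constant
factor. Writing $\sim$ for equality up to a non-zero constant factor,
we have
\[
(\gamma\delta)_{\ast}s\sim\gamma_{\ast}\delta_{\ast}s,\qquad
\gamma_{\ast}s'/\gamma_{\ast}s\sim(s'/s)\circ\gamma^{-1}.
\]

\begin{prop}\label{frame}
Suppose $\Lambda$ is invariant and $\Lambda|_{\bP_1}$ is trivial.
Then $\Lambda$ has a frame $s$ over $A$ such that
$\gamma_{\ast}s\sim s$ for every affine map $\gamma(x)=cx+a$, where
$c\in A^{\times}$ and $a\in A$.
\end{prop}

\begin{proof}
Affine maps fix the constant loop $\infty$. For $x\in A$ let $T_x$ be
the unique lift of translation by $x$ that is the identity on the
fiber over $\infty$. If $\hat\gamma$ is any lift of $\gamma$, this
uniqueness gives
\[
T_xT_y=T_{x+y},\qquad \hat\gamma\,T_x\,\hat\gamma^{-1}=T_{cx}.
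\]
Take a frame $\theta$ of $\Lambda|_{\bP_1}$ and define
\[
s(x)=T_x\theta(0),\qquad x\in A.
\]
This section has no zeros. To see that it is holomorphic, apply Lemma
\ref{family} to the pull back of $\Lambda$ by \eqref{curves}, with
$\theta_x(\lambda)=T_x\theta(\lambda)$. Here
$\theta_x(\infty)=\theta(\infty)$ is constant and $\theta_x(0)=s(x)$.

Finally, $\hat\gamma\theta(0)$ lies over $a$, so it equals
$\kappa s(a)$ for some $\kappa\in\bC^{\ast}$. Hence
\[
\hat\gamma s(x)=T_{cx}\hat\gamma\theta(0)
=\kappa T_{cx}T_a\theta(0)=\kappa s(\gamma(x)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{inj}, we must show that every invariant $\Lambda$
is isomorphic to some $\lp$. After tensoring with a power of
$\Lambda_t\cong\Lambda_{E_t}$, we may assume that $\Lambda|_{\bP_1}$
is trivial. Let $s$ be as in Proposition \ref{frame}, and let
$\iota(x)=1/x$. Take the frame $s_0\sim\iota_{\ast}s$ over $LU_0$,
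scaled so that the holomorphic function
\[
\varphi=s_0/s:A^{\times}\to\bC^{\ast}
\]
satisfies $\varphi(1)=1$.

Let $c\in A^{\times}$ and $\delta(x)=x/c$. We have
$\delta_{\ast}s\sim s$. Since $\delta\iota=\iota\delta^{-1}$, we also
have $\delta_{\ast}s_0\sim s_0$. Dividing, we find that
$\varphi(cx)\sim\varphi(x)$ as functions of $x$. Setting $x=1$ shows
that the constant factor is $\varphi(c)$. Thus $\varphi\in\h$.

For $a\in\bC$, translation by $a$ carries $s_0$ to a frame $s_a$ over
$LU_a$, and carries $s$ to a multiple of itself. We may therefore
scale $s_a$ so that $(s_a/s)(x)=\varphi(x-a)$ on $LU_a\cap A$.
Consider the isomorphism $\Lambda|_{LU_a}\to\lp|_{LU_a}$ that sends
$s_a$ to $\sigma_a$. By \eqref{trans}, it sends $s$ to
$\sigma_{\infty}$ over $LU_a\cap A$. As $A$ is dense in $L\bP_1$,
these isomorphisms agree on overlaps, and $\Lambda\cong\lp$.
\end{proof}

\section{Proof of Theorem \ref{main2}(2)}

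On constant loops a character $\varphi\in\h$ has the form
$\varphi(\lambda)=\lambda^n$ for some $n\in\bZ$. We first show that
sections of $\lp$ are homogeneous polynomials of degree $n$ on $A^2$.
Recall that if $F$ is holomorphic near a point $q_0$ of a Fr\'echet
space, then for $n\ge0$ the coefficient of $\lambda^n$ in the Taylor
series of $F(q_0+\lambda q)$ is $B(q,\dots,q)$. Here $B$ is a
continuous symmetric $n$-linear form, namely $1/n!$ times the $n$-th
differential of $F$ at $q_0$; see \cite{he}.

\begin{prop}\label{poly}
Let $F$ be a non-zero holomorphic section of $\lp$, viewed as a
function on $Q$. Then $n\ge0$, and there is a continuous symmetric
$n$-linear form $B$ on $A^2$ with $F(q)=B(q,\dots,q)$ for all
$q\in Q$. Moreover,
\begin{equation}\label{pol}
B(cq_1,\dots,cq_n)=\varphi(c)B(q_1,\dots,q_n),\qquad
c\in A^{\times},\ q_j\in A^2.
\end{equation}
\end{prop}

\begin{proof}
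Let $q_0=(1,0)$, and let $q$ belong to $A\times A^{\times}$, which is
dense in $Q$ and in $A^2$. The whole line $q_0+\bC q$ lies in $Q$, so
$f(\lambda)=F(q_0+\lambda q)$ is an entire function. By \eqref{hom},
\[
\lambda^{-n}f(\lambda)=F(\lambda^{-1}q_0+q)\to F(q)\qquad
\text{as }\lambda\to\infty.
\]
If $n<0$, Liouville's theorem gives $f=0$, so $F(q)=0$ for all such
$q$, contrary to $F\ne0$. Hence $n\ge0$, and $f$ is a polynomial of
degree at most $n$ in which $\lambda^n$ has the coefficient $F(q)$.
Thus $F(q)=B(q,\dots,q)$, with $B$ as above. By continuity this holds
on all of $Q$.

The two sides of \eqref{pol} are symmetric $n$-linear forms. They
agree on the diagonal by \eqref{hom} and density, so they are equal.
\end{proof}

Let $z\in A^{\times}$ be the loop $z(t)=e^{2\pi it}$. The
trigonometric polynomials $\bC[z,z^{-1}]$ are dense in $A$, because
Fej\'er means converge in each of our regularity classes.

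\begin{proof}[Proof of Theorem \ref{main2}(2)]
Suppose $\Lambda$ has a non-zero holomorphic section $F$. By the
proof of Theorem \ref{main1} we may take $\Lambda=\lp$. Fix $q\in Q$
with $F(q)\ne0$. The formula
\[
\varphi(c)=B(cq,\dots,cq)/F(q)
\]
extends $\varphi$ to a continuous homogeneous polynomial of degree
$n$ on $A$. The extension is still multiplicative, since $A^{\times}$
is dense. Therefore
\[
\chi(\lambda)=\varphi(\lambda-z),\qquad\lambda\in\bC,
\]
is a polynomial of degree $n$ with leading coefficient
$\varphi(1)=1$. If $|\lambda|\ne1$, then $\lambda-z\in A^{\times}$,
so $\chi(\lambda)\neq0$. All roots of $\chi$ thus lie on the unit
circle, and
\begin{equation}\label{chi}
\chi(\lambda)=\prod_{i=1}^r\big(\lambda-z(t_i)\big)^{n_i}
\end{equation}
with distinct $t_i\in S^1$ and $n_1+\dots+n_r=n$.

It follows that the multiplicative functions $\varphi$ and
$E_{t_1}^{n_1}\cdots E_{t_r}^{n_r}$ agree on the constants and on
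every loop $\lambda-z$. They then agree on $z$ and $z^{-1}$ as well.
By the fundamental theorem of algebra, every trigonometric polynomial
is a product of such loops. So the two functions agree on a dense
subset of $A$, hence everywhere, and
$\Lambda\cong\Lambda_{t_1}^{n_1}\otimes\cdots\otimes\Lambda_{t_r}^{n_r}$.
\end{proof}

\section{The space of holomorphic sections}

The trivial bundle has only constant sections, so from now on let
\[
\varphi=E_{t_1}^{n_1}\cdots E_{t_r}^{n_r},\qquad
n=n_1+\dots+n_r\ge1,
\]
with distinct $t_i$ and $n_i>0$. Let $\chi$ be the polynomial
\eqref{chi}. To each section $F$ of $\lp$ we attach the form $B$ of
Proposition \ref{poly}, with $B=0$ if $F=0$. The map $F\mapsto B$ is
linear and injective.

\begin{prop}\label{ch}
$B(q_1,\dots,q_n)=0$ whenever some $q_j$ lies in $\chi(z)A^2$.
\end{prop}

\begin{proof}
On the space of $n$-linear forms on $A^2$, let $Z_j$ be the operator
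that multiplies the $j$-th argument by $z$. These operators commute.
Write
\[
(\lambda-Z_1)\cdots(\lambda-Z_n)-\chi(\lambda)=\sum_m\lambda^mC_m,
\]
where the $C_m$ are polynomials in $Z_1,\dots,Z_n$. By \eqref{pol}
with $c=\lambda-z$, the left hand side annihilates $B$ whenever
$|\lambda|\ne1$. Hence $C_mB=0$ for every $m$. Substituting $Z_1$ for
$\lambda$, we obtain
\[
-\chi(Z_1)B=\sum_mZ_1^mC_mB=0.
\]
This is the assertion for $j=1$, and $B$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Being continuous, $B$ is determined by its values on pairs of
trigonometric polynomials. Since $\chi(0)\ne0$, every trigonometric
polynomial is congruent modulo $\chi(z)$ to a polynomial in $z$ of
degree less than $n$. By Proposition \ref{ch}, $B$ is then determined
by its values on $n$-tuples chosen from the $2n$ vectors $(z^m,0)$
and $(0,z^m)$, $0\le m<n$. So $\dim H^0(L\bP_1,\lp)\le(2n)^n$.

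For the lower bound we use the same sections as \cite{z1}. The
functions
\begin{equation}\label{mono}
F(u,v)=\prod_{i=1}^r u(t_i)^{m_i}\,v(t_i)^{n_i-m_i},\qquad
0\le m_i\le n_i,
\end{equation}
satisfy \eqref{hom}. They are linearly independent, because the
values $u(t_i)$ can be prescribed arbitrarily while $v=1$. There are
$\prod_i(n_i+1)$ of them.
\end{proof}

Zhang's formula for the dimension in the generic case follows as
well.

\begin{cor}
If every $n_i$ equals $1$, then $\dim H^0(L\bP_1,\lp)=2^r$.
\end{cor}

\begin{proof}
In this case a trigonometric polynomial that vanishes at
$t_1,\dots,t_r$ is a multiple of $\chi(z)$. By Proposition \ref{ch}
and continuity, every section therefore has the form
$F(q)=P(q(t_1),\dots,q(t_r))$, where $P$ is a polynomial on
$(\bC^2)^r$. In \eqref{hom} the values $c(t_i)\in\bC^{\ast}$ are
arbitrary, so $P$ is linear in each of its $r$ vector arguments.
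Hence $F$ is a linear combination of the $2^r$ functions
\eqref{mono}.
\end{proof}

\end{document}
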